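\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\T}{\mathsf T}
\newcommand{\Tc}{\mathsf T^{\mathsf c}}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Imm}{\mathsf{Im}}
\DeclareMathOperator{\Modcat}{\mathsf{Mod}}
\DeclareMathOperator{\modcat}{\mathsf{mod}}
\DeclareMathOperator{\cf}{\mathsf{cf}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm countable}; Corollary~\ref{cor dichotomy}}
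\newtheorem*{introB}{Theorem~\ref{thm strongly compact}}
\newtheorem*{introC}{Theorem~\ref{thm partner}; Corollary~\ref{cor right almost split}}
\theoremstyle{definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Almost split triangles and compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80; 16G70; 16D40; 03E55.}
\keywords{Almost split triangle, Compact object, Cocompact object, Non-degenerate composition, Pure-projective object, Strongly compact cardinal.}

\begin{abstract}
Oppermann, Psaroudakis and Stai proved that the outer terms of an almost split triangle, and more generally any two objects with non-degenerate composition, satisfy weak forms of compactness and cocompactness. We determine to what extent these dualities force compactness in the ordinary sense.

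In any triangulated category with products and coproducts, an almost split triangle either ends in a countably compact object or starts in a countably cocompact one. The word ``countably'' can be deleted if there is no measurable cardinal. It cannot be deleted if there is a strongly compact cardinal, not even for well generated categories.

For compactly generated categories no set-theoretic hypothesis is needed: An object has a non-degenerate partner if and only if it is pure-projective, and it is the target of a right almost split morphism if and only if it is compact with local endomorphism ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Almost split triangles were brought into representation theory by Happel \cite{Happel}. In large triangulated categories they are produced from compact objects: By work of Krause \cite{KrauseAR} and Beligiannis \cite{BelAR}, each compact object $X$ with local endomorphism ring in a compactly generated category appears in an almost split triangle
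\begin{equation}\label{AR}
Y[-1]\longrightarrow E\longrightarrow X\xrightarrow{\ f\ }Y. \tag{$\ast$}
\end{equation}
It is natural to ask whether there are any others. For modules, the analogous question goes back to Auslander and was answered by \v{S}aroch \cite{Saroch}: The target of a right almost split map is finitely presented. For triangulated categories the answer cannot be quite so simple. The opposite of an almost split triangle is again almost split, and the object $Y$ is rarely cocompact.

Oppermann--Psaroudakis--Stai \cite{OPS} found a conclusion which respects this symmetry. In their terminology, \emph{composition from $X$ to $Y$ is non-degenerate} if each non-zero morphism $X\to A$ has non-zero composite with some $A\to Y$, and each non-zero $A\to Y$ has non-zero composite with some $X\to A$. We then call $Y$ a \emph{partner} of $X$. This holds when $Y$ is a Serre dual of $X$, and it holds in \eqref{AR}; a form of the condition also underlies Krause's symmetric generators \cite{KrauseBrown}. By \cite[Theorem~8.7; Corollary~8.9]{OPS} it implies that $X$ is \emph{$0$-compact} and that $Y$ is \emph{$0$-cocompact}. These are vanishing conditions on certain countable homotopy (co)limits, and they are much weaker than (co)compactness. As far as we know, they are the strongest general conclusions on record.

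In this paper we strengthen them. The results fall into three parts. All triangulated categories below have products and coproducts, and no enhancement is assumed.

\subsection*{I. Almost split triangles}

Call $X$ \emph{countably compact} if $\T(X,-)$ preserves countable coproducts, and define \emph{countably cocompact} objects dually. Our first result says that the symmetry of an almost split triangle is always broken.

\begin{introA}
For each almost split triangle \eqref{AR}, exactly one of the following holds: $X$ is countably compact, or $Y$ is countably cocompact.

If there is no measurable cardinal, or more generally no cardinal $\mu$ which is $\mu^+$-strongly compact, then either $X$ is compact or $Y$ is cocompact.
\end{introA}

Under the latter hypothesis, every almost split triangle therefore comes from the construction of Krause and Beligiannis, carried out in $\T$ or in $\T^{\op}$ (Proposition~\ref{prop Serre}). For most categories the hypothesis is not needed: If $X$ receives a non-zero morphism from a $\kappa$-small object, and no cardinal $\leq\kappa$ is measurable, then $X$ is compact (Corollary~\ref{cor small}). This covers, for instance, all $\aleph_1$-compactly generated categories.

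\subsection*{II. Exceptional triangles}

One would like to drop the set-theoretic hypothesis altogether. Let us call \eqref{AR} \emph{exceptional} if $X$ is not compact and $Y$ is not cocompact.

\begin{introB}
An uncountable regular cardinal $\kappa$ is strongly compact if and only if there is an almost split triangle \eqref{AR} such that $X$ is $\kappa$-small and $\T(-,Y)$ takes products of fewer than $\kappa$ objects to coproducts.

Such a triangle is exceptional, and $\T$ can be chosen well generated.
\end{introB}

Thus, granted the consistency of a strongly compact cardinal, ZFC does not decide whether exceptional triangles exist. Nor does it decide whether all almost split triangles in well generated categories end in compact objects. We do not prove that an arbitrary exceptional triangle yields a strongly compact cardinal; Theorem~\ref{thm exceptional} gives a somewhat weaker necessary condition.

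Measurable cardinals have met cocompactness before, through the {\L}o\'s--Eda theorem; see \cite[Remark~2.6]{OPS} and the recent work of Gei{\ss}--P\"utzst\"uck--Ramzi \cite{GPR}. Those results concern the vanishing of cocompact objects.

\subsection*{III. Non-degeneracy}

In a compactly generated category we can say precisely which objects have a partner. Recall that the \emph{pure-projective} objects are the summands of coproducts of compact objects.

\begin{introC}
Let $\T$ be compactly generated. An object $X$ has a partner if and only if it is pure-projective, and each partner is pure-injective.

Moreover, there is a right almost split morphism ending in $X$ if and only if $X$ is compact with local endomorphism ring.
\end{introC}

The second claim is the triangulated counterpart of \v{S}aroch's theorem. His result does not transfer formally, since the restricted Yoneda functor need not be full, but we do borrow his method of counting morphisms along a tree. The first claim involves no local endomorphism rings, and requires in addition a criterion for projectivity which is proved in Appendix~\ref{appendix}.

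For compactly generated categories, the hierarchy of dualities in \cite{OPS} now takes the following form.
\[
\begin{tikzcd}[column sep=huge]
\text{$X$ ends an almost split triangle} \ar[r,Leftrightarrow,"\text{Cor.~\ref{cor right almost split}}"] \ar[d,Rightarrow] & \text{$X$ is compact, $\End(X)$ is local} \ar[d,Rightarrow]\\
\text{$X$ has a Serre dual} \ar[r,Leftrightarrow,"\text{\cite{OPS}}"] \ar[d,Rightarrow] & \text{$X$ is compact} \ar[d,Rightarrow]\\
\text{$X$ has a partner} \ar[r,Leftrightarrow,"\text{Thm~\ref{thm partner}}"] & \text{$X$ is pure-projective}
\end{tikzcd}
\]

\section{(Co)compactness at a cardinal}

Throughout, $\T$ is a triangulated category with set-indexed products and coproducts. We work in ZFC, and regular cardinals are infinite. For set-theoretic terminology see \cite{Jech}.

For a product or coproduct indexed by $I$, we write $\iota_i$ and $\pi_i$ for the canonical inclusions and projections, and $e_S$ for the idempotent belonging to a subset $S\subset I$. If $I$ is a cardinal, then $e_{<\beta}$ belongs to $\{\alpha\mid\alpha<\beta\}$. The diagonal and the summation morphism are denoted by $\Delta\colon A\to A^I$ and $\Sigma\colon A^{(I)}\to A$. For a regular cardinal $\kappa$, an object $C$ is \emph{$\kappa$-small} if each morphism from $C$ to a coproduct factors through fewer than $\kappa$ of the summands.

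It will be useful to test compactness one cardinal at a time.

\begin{definition}
Let $\lambda$ be a regular cardinal. An object $X$ is \emph{compact at $\lambda$} if each $x\colon X\to\coprod_{\alpha<\lambda}A_\alpha$ satisfies $x=e_{<\beta}x$ for some $\beta<\lambda$. Dually, $Y$ is \emph{cocompact at $\lambda$} if each $y\colon\prod_{\alpha<\lambda}A_\alpha\to Y$ satisfies $y=ye_{<\beta}$ for some $\beta<\lambda$.
\end{definition}

For $\lambda=\omega$ this is countable (co)compactness.

\begin{observation}\label{obs induction}
If $X$ is compact at all regular cardinals below $\mu$, then each morphism $X\to\coprod_{i\in I}A_i$ with $|I|<\mu$ factors through a finite subcoproduct. This follows by induction on $|I|$: An infinite set $I$ can be divided into a sequence of $\cf|I|$ blocks, such that each proper initial segment of blocks has union of size less than $|I|$.

In particular, $X$ is compact if and only if it is compact at every regular cardinal.
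\end{observation}

A non-zero morphism $x\colon X\to\coprod_{i\in I}A_i$ determines a proper filter
\[\F(x)=\{S\subset I\mid e_Sx=x\}.\]
Dually, we put $\F(y)=\{S\subset I\mid ye_S=y\}$ for $y\colon\prod_{i\in I}A_i\to Y$. The next lemma is the argument behind the {\L}o\'s--Eda theorem, see \cite[Chapter~III]{EM}.

\begin{lemma}\label{lem Los}
Let $\mu$ be an uncountable regular cardinal, and suppose that $X$ is compact at all regular cardinals below $\mu$. For each non-zero $x\colon X\to\coprod_{i\in I}A_i$ there is a finite partition $I=I_1\cup\dots\cup I_n$ such that each $\F(e_{I_j}x)$ is a $\mu$-complete ultrafilter.
\end{lemma}

\begin{proof}
Call $S\subset I$ null if $e_Sx=0$. Let $S$ be the disjoint union of fewer than $\mu$ sets $S_t$. Applying Observation~\ref{obs induction} to the blocks $S_t$ and $I\setminus S$, we see that all but finitely many $S_t$ are null, and that $e_Sx=\sum_te_{S_t}x$.

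It follows that the null sets form a $\mu$-complete ideal. It also follows that the Boolean algebra of subsets of $I$ modulo null sets is finite, since otherwise it would contain an infinite sequence of pairwise disjoint non-zero elements, and these could be represented by pairwise disjoint sets. Let $I_1,\dots,I_n$ be a partition of $I$ representing the atoms. A set $S$ belongs to $\F(e_{I_j}x)$ precisely when $I_j\setminus S$ is null, which proves the claim.
\end{proof}

\section{Almost split triangles}

In this section we fix an almost split triangle \eqref{AR}. Then $f\neq0$, the rings $\End(X)$ and $\End(Y)$ are local, and by \cite[Theorem~8.3]{OPS} the following hold.
\begin{itemize}
\item The morphism $f$ factors through each non-zero morphism starting in $X$, and through each non-zero morphism ending in $Y$.
\item If $r\in\End(X)$ satisfies $fr\neq0$, then $r$ is invertible. If $s\in\End(Y)$ satisfies $sf\neq0$, then $s$ is invertible.
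\end{itemize}
These properties persist in $\T^{\op}$, with $X$ and $Y$ interchanged. Hence each of the statements below has a dual. Our aim is to prove:

\begin{theorem}\label{thm countable}
Exactly one of the following holds: $X$ is countably compact, or $Y$ is countably cocompact.
\end{theorem}

Both cases occur, as one sees from the derived category of a field and its opposite. We will use the almost split property in the form of a separation principle.

\begin{observation}\label{obs separation}
\leavevmode
\begin{enumerate}
\item Let $a\colon A\to B$ and $x\colon X\to B$. Either $x$ factors through $a$, or there is some $y\colon B\to Y$ with $ya=0$ and $yx=f$.
\item Let $b\colon B\to A$ and $y\colon B\to Y$. Either $y$ factors through $b$, or there is some $x\colon X\to B$ with $bx=0$ and $yx=f$.
\end{enumerate}
Indeed, if $x$ does not factor through $a$, then its composite with the morphism from $B$ to the cone of $a$ is non-zero, and $f$ factors through this composite. The second claim is dual.
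\end{observation}

\begin{definition}
Let $\lambda$ be a regular cardinal. A \emph{$\lambda$-mean} on $Y$ is a morphism $m\colon Y^\lambda\to Y$ such that $m\Delta=\id$ and $me_{<\beta}=0$ for each $\beta<\lambda$. Dually, a \emph{$\lambda$-comean} on $X$ is a morphism $p\colon X\to X^{(\lambda)}$ such that $\Sigma p=\id$ and $e_{<\beta}p=0$ for each $\beta<\lambda$.
\end{definition}

The proof of Theorem~\ref{thm countable} rests on two lemmas.

\begin{lemma}\label{lem mean}
The object $X$ is compact at $\lambda$ if and only if $Y$ has a $\lambda$-mean. Dually, $Y$ is cocompact at $\lambda$ if and only if $X$ has a $\lambda$-comean. These two situations exclude each other.
\end{lemma}

\begin{proof}
Suppose that $X$ is compact at $\lambda$. Define $a\colon\coprod_{\beta<\lambda}Y^\lambda\to Y^\lambda$ by $a\iota_\beta=e_{<\beta}$. If $\Delta f=aq$ for some $q$, then $q=e_{<\gamma}q$ for some $\gamma<\lambda$, and $f=\pi_\gamma ae_{<\gamma}q=0$. So $\Delta f$ does not factor through $a$, and Observation~\ref{obs separation} provides $m\colon Y^\lambda\to Y$ with $ma=0$ and $m\Delta f=f$. Then $m\Delta$ is invertible, and $(m\Delta)^{-1}m$ is a $\lambda$-mean.

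Conversely, let $m$ be a $\lambda$-mean, and suppose that $x\colon X\to A=\coprod_{\alpha<\lambda}A_\alpha$ satisfies $(\id-e_{<\beta})x\neq0$ for each $\beta<\lambda$. Pick $y_\beta\colon A\to Y$ such that $y_\beta(\id-e_{<\beta})x=f$, and define $y\colon A\to Y^\lambda$ by $\pi_\beta y=y_\beta(\id-e_{<\beta})$. Then $yx=\Delta f$. On the other hand $\pi_\beta y\iota_\alpha=0$ for $\beta>\alpha$, so that $my\iota_\alpha=me_{<\alpha+1}y\iota_\alpha=0$ for each $\alpha$. Thus $my=0$, and we reach the contradiction $f=m\Delta f=myx=0$.

Finally, a $\lambda$-mean is itself a witness that $Y$ is not cocompact at $\lambda$.
\end{proof}

The morphism in the first case of the next lemma is familiar from the Jensen--Lenzing criterion for pure-injectivity \cite[Theorem~7.1]{JL}.

\begin{lemma}\label{lem summation}
For each set $I$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There is some $\psi\colon Y^I\to Y$ with $\psi\iota_i=\id$ for each $i\in I$.
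\item[(b)] There is some $p\colon X\to X^{(I)}$ with $f\Sigma p=f$ and $f\pi_ip=0$ for each $i\in I$.
\end{enumerate}
In case \textup{(a)}, a morphism $x\colon X\to\coprod_{i\in I}A_i$ vanishes if each $\pi_ix$ does.
\end{lemma}

\begin{proof}
Define $b\colon X^{(I)}\to Y^I$ by $\pi_ib=f\pi_i$, and apply Observation~\ref{obs separation}(2) to $b$ and $f\Sigma$. If (b) fails, then $f\Sigma=\psi'b$ for some $\psi'$. This gives $\psi'\iota_if=f$, so each $\psi'\iota_i$ is invertible, and $\psi=\psi'\circ\prod_i(\psi'\iota_i)^{-1}$ is as in (a).

Assume (a), and let $y\colon\coprod A_i\to Y$. Define $y'\colon\coprod A_i\to Y^I$ by $\pi_iy'=y\iota_i\pi_i$. Then $y=\psi y'$, as one checks on each summand. If each $\pi_ix$ vanishes, then $y'x=0$ and hence $yx=0$. Since $y$ was arbitrary, $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm countable}]
By Lemma~\ref{lem mean} it suffices to find an $\omega$-mean on $Y$ or an $\omega$-comean on $X$. We apply Lemma~\ref{lem summation} with $I=\omega$.

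In case (a), define $d\colon Y^\omega\to Y^\omega$ by $\pi_0d=\pi_0$ and $\pi_{n+1}d=\pi_{n+1}-\pi_n$. Then $d\Delta=\iota_0$ and $d\iota_n=\iota_n-\iota_{n+1}$. Hence $\psi d$ is an $\omega$-mean.

In case (b), the endomorphisms $u_n=\Sigma(\id-e_{<n})p$ satisfy $fu_n=f$, so they are invertible. Define $t\colon X^{(\omega)}\to X^{(\omega)}$ by
\[t\iota_k=\sum_{n\leq k}\iota_nu_n^{-1}.\]
Then $\pi_nt=u_n^{-1}\Sigma(\id-e_{<n})$, so $\pi_ntp=\id$ for each $n$. This is the dual of case (a), and the dual of the previous paragraph yields an $\omega$-comean.
\end{proof}

We close the section by noting that compactness of $X$ leads back to the duality formula from which almost split triangles are constructed in \cite{BelAR,KrauseAR}.

\begin{proposition}\label{prop Serre}
Suppose that $X$ is compact, and let $R=\End(X)$. Then $Q=\T(X,Y)$ is an injective envelope of the simple $R$-module, and
\[\T(-,Y)\cong\Hom_R(\T(X,-),Q).\]
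If $Y$ is cocompact, then the corresponding formula holds in $\T^{\op}$.
\end{proposition}

\begin{proof}
By Observation~\ref{obs separation}(2), a complex $A'\to A\to A''$ which is made exact by $\T(X,-)$ is also made exact by $\T(-,Y)$. Since $X$ is compact, a free presentation of $\T(X,A)$ lifts to a complex $X^{(J)}\to X^{(I)}\to A\to0$. The resulting exact sequence $0\to\T(A,Y)\to Q^I\to Q^J$ shows that the natural map $\T(A,Y)\to\Hom_R(\T(X,A),Q)$ is bijective.

In the same way, a free presentation of a right ideal of $R$ lifts to a complex $X^{(J)}\to X^{(I)}\to X$, and $Q\to Q^I\to Q^J$ is exact. So $Q$ is injective by Baer's criterion. Each non-zero submodule of $Q$ contains $f$, whence $fR$ is simple and essential in $Q$.
\end{proof}

\section{Exceptional triangles}

Suppose that \eqref{AR} is exceptional. Exactly one of the statements ``$X$ is compact at $\lambda$'' and ``$Y$ is cocompact at $\lambda$'' holds for $\lambda=\omega$. By Observation~\ref{obs induction} there is a least regular cardinal at which this same statement fails. We call it the \emph{critical cardinal} of the triangle; it is uncountable. In this section we first show that a critical cardinal must be large, and then that each strongly compact cardinal occurs as one.

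\subsection*{Ultrafilters from triangles}

An uncountable regular cardinal $\mu$ is \emph{strongly compact} if each $\mu$-complete proper filter extends to a $\mu$-complete ultrafilter. By Ketonen \cite{Ketonen}, it is equivalent that each regular $\lambda\geq\mu$ carries a uniform $\mu$-complete ultrafilter. If this holds for $\lambda=\mu$ and $\lambda=\mu^+$, then $\mu$ is \emph{$\mu^+$-strongly compact}; in particular it is measurable. An ultrafilter on $I$ is \emph{$\mu$-indecomposable} if each function $I\to\mu$ is bounded on one of its members.

\begin{theorem}\label{thm exceptional}
Let $\mu$ be the critical cardinal of an exceptional triangle. Then each regular $\lambda\geq\mu$ carries a uniform ultrafilter which is $\mu$-complete or $\mu$-indecomposable. Moreover, $\mu$ is $\mu^+$-strongly compact.
\end{theorem}

\begin{proof}
Passing to $\T^{\op}$ if necessary, we may assume that $X$ is compact at each regular cardinal below $\mu$, but not at $\mu$. Let $\lambda\geq\mu$ be regular.

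\emph{Step 1: If $X$ is not compact at $\lambda$, then $\lambda$ carries a uniform $\mu$-complete ultrafilter.} Let $x\colon X\to\coprod_{\alpha<\lambda}A_\alpha$ be such that $\F(x)$ contains no bounded subset of $\lambda$. The same is then true for one of the finitely many summands $x'=e_{I_j}x$ given by Lemma~\ref{lem Los}. Thus $\F(x')$ is as required. Note that $x'\neq0$, while $\pi_\alpha x'=0$ for each $\alpha$.

\emph{Step 2: There is a $\mu$-comean on $X$.} Step 1 applies to $\lambda=\mu$, and the morphism $x'$ rules out case (a) of Lemma~\ref{lem summation} for $I=\mu$. So there is some $p\colon X\to X^{(\mu)}$ with $f\Sigma p=f$ and $f\pi_\alpha p=0$ for each $\alpha$. Decompose $p$ by Lemma~\ref{lem Los}, and pick a summand $p'=e_{I_j}p$ with $f\Sigma p'\neq0$. If $\F(p')$ contained a singleton $\{\alpha\}$, then we would have $p'=e_{\{\alpha\}}p$ and $f\Sigma p'=f\pi_\alpha p=0$. Being $\mu$-complete, the ultrafilter $\F(p')$ therefore contains the complement of each bounded set. Since $\Sigma p'$ is invertible, $p'(\Sigma p')^{-1}$ is a $\mu$-comean.

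\emph{Step 3: If $X$ is compact at $\lambda$, then $\lambda$ carries a uniform $\mu$-indecomposable ultrafilter.} By Lemma~\ref{lem mean} there is a $\lambda$-mean $m$, and $\F(m)$ contains the complement of each bounded set. By Step 2 and the same lemma, $Y$ is cocompact at $\mu$. Grouping the factors of $Y^\lambda$ according to the fibers of a function $g\colon\lambda\to\mu$, we find that $g$ is bounded on a member of $\F(m)$. So any ultrafilter containing $\F(m)$ will do.

\emph{Step 4.} It remains to see that Step 3 cannot apply to $\lambda=\mu^+$. This is a theorem of Kunen--Prikry \cite{KP}, whose short proof we recall. Let $\mathcal U$ be a uniform $\mu$-indecomposable ultrafilter on $\mu^+$, and fix injections $h_\alpha\colon\alpha\to\mu$ for $\alpha<\mu^+$. For each $\xi<\mu^+$ there is some $\beta_\xi<\mu$ such that
\[C_\xi=\{\alpha>\xi\mid h_\alpha(\xi)<\beta_\xi\}\in\mathcal U.\]
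Pick distinct $\xi_i$, for $i<\mu$, such that $\beta_{\xi_i}=\beta$ does not depend on $i$. Each $\alpha$ lies in at most $|\beta|$ of the sets $C_{\xi_i}$, so $g(\alpha)=\sup\{i\mid\alpha\in C_{\xi_i}\}$ defines a function $\mu^+\to\mu$. As $g\geq i$ on $C_{\xi_i}$, it is not bounded on any member of $\mathcal U$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm countable} this gives:

\begin{corollary}\label{cor dichotomy}
Assume that no cardinal $\mu$ is $\mu^+$-strongly compact. Then for each almost split triangle \eqref{AR}, either $X$ is compact or $Y$ is cocompact, but not both. \qed
\end{corollary}

The presence of small objects decides between the two cases.

\begin{corollary}\label{cor small}
Let \eqref{AR} be almost split, and suppose that there is a non-zero morphism $c\colon C\to X$ where $C$ is $\kappa$-small. Then $Y$ is not cocompact, and $X$ is compact unless some cardinal $\mu\leq\kappa$ is $\mu^+$-strongly compact.
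\end{corollary}

\begin{proof}
There is no $q\colon X\to X^{(\kappa)}$ with $\pi_iq=\id$ for each $i$, since $qc$ would have $\kappa$ non-zero components. By the dual of Lemma~\ref{lem summation} there is some $m\colon Y^\kappa\to Y$ with $m\Delta f=f$ and $m\iota_if=0$ for each $i$. Such an $m$ does not factor through a finite subproduct. So $Y$ fails to be cocompact at some regular cardinal $\leq\kappa$.

If $X$ is not compact, then the triangle is exceptional, and it suffices to show that its critical cardinal $\mu$ is at most $\kappa$. If $Y$ is countably cocompact, this is what we just proved. Otherwise $X$ has a $\mu$-comean $p$, by Step 2 above. If $\kappa\leq\mu$, then $pc=e_{<\beta}pc=0$ for some $\beta<\mu$, and $c=\Sigma pc=0$. Hence $\mu<\kappa$.
\end{proof}

The corollary applies whenever $\T$ is generated by $\kappa$-small objects. Taking $C=X$ and $\kappa$ large enough, it also applies to the homotopy category of all modules over a ring.

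\subsection*{Triangles from ultrafilters}

\begin{theorem}\label{thm strongly compact}
The following are equivalent for an uncountable regular cardinal $\kappa$.
\begin{enumerate}
\item $\kappa$ is strongly compact.
\item In some triangulated category with products and coproducts there is an almost split triangle \eqref{AR} such that $X$ is $\kappa$-small and $Y$ is cocompact at each regular cardinal below $\kappa$.
\item There is such a triangle in a well generated triangulated category.
\end{enumerate}
Any triangle as in \textup{(2)} is exceptional, with critical cardinal $\kappa$.
\end{theorem}

The category in (3) is built from linear algebra.

\begin{construction}
Let $k=\mathbb F_2$. Call a linear form on $k^I$ \emph{narrow} if it factors through the projection to $k^S$ for some $S\subset I$ with $|S|<\kappa$. Let $\mathsf V$ be the category whose objects are the spaces $k^I$, and whose morphisms $k^I\to k^J$ are the linear maps all of whose coordinates are narrow. Since $\kappa$ is regular, such maps are closed under composition. The category $\mathsf V$ is additive, and it has products given by disjoint unions of index sets. Hence its homotopy category $\mathsf K(\mathsf V)$ is triangulated, with products computed degree-wise. We consider $k$ as a complex concentrated in degree $0$.
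\end{construction}

Strong compactness enters in the usual way, as a means of solving large systems of linear equations.

\begin{lemma}\label{lem split}
If $\kappa$ is strongly compact, then each non-zero morphism $D\to k$ in $\mathsf K(\mathsf V)$ is a split epimorphism.
\end{lemma}

\begin{proof}
Let $d\colon D^0=k^I\to D^1=k^J$ be the differential. The morphism is represented by a narrow form $y$ on $k^I$ which is not of the form $zd$ with $z$ narrow. We need to find $v\in k^I$ with $d(v)=0$ and $y(v)=1$.

Let $\mathcal P$ be the set of all $S\subset J$ with $|S|<\kappa$. For $S\in\mathcal P$, let $d_S\colon k^I\to k^S$ be the composite of $d$ with the projection. Every linear form on $k^S$ is narrow, so $y$ does not factor linearly through $d_S$. Thus there is some $v_S\in k^I$ with $d_S(v_S)=0$ and $y(v_S)=1$.

The sets $\{S\in\mathcal P\mid S\supset S_0\}$ with $S_0\in\mathcal P$ generate a $\kappa$-complete proper filter. Extend it to a $\kappa$-complete ultrafilter $\mathcal U$, and let $v(i)\in k$ be the value taken by $v_S(i)$ for $\mathcal U$-almost all $S$. By $\kappa$-completeness, each narrow form $z$ satisfies $z(v)=z(v_S)$ for $\mathcal U$-almost all $S$. Applying this to $y$ and to the coordinates of $d$, we get $y(v)=1$ and $d(v)=0$.
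\end{proof}

We will use Krause's characterization \cite[Theorem~A]{KrauseWG}: A triangulated category $\T$ with coproducts is well generated if it has a set $\mathsf S$ of $\kappa$-small objects such that $\T(\mathsf S,A)=0$ implies $A=0$, and such that the morphisms $g$ for which $\T(S,g)$ is surjective for all $S\in\mathsf S$ are closed under coproducts. A well generated category satisfies Brown representability, and hence has products \cite[Chapter~8]{Neeman}.

\begin{proof}[Proof of Theorem~\ref{thm strongly compact}]
$(1)\Rightarrow(3)$: Let $X$ be the object $k$ of $\mathsf K(\mathsf V)^{\op}$, and let $\T$ be the smallest triangulated subcategory which contains $X$ and is closed under coproducts. By Lemma~\ref{lem split}, each non-zero morphism starting in $X$ is a split monomorphism. If $g\colon A\to X$ is non-zero, then the morphism from $X$ to the cone of $g$ is not a split monomorphism, so it vanishes, and $g$ is a split epimorphism. It follows that
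\[X[-1]\longrightarrow0\longrightarrow X\xrightarrow{\ \id\ }X\]
is an almost split triangle, with $Y=X$.

The object $X$ is $\kappa$-small, because a narrow form on a product involves fewer than $\kappa$ factors. By the choice of $\T$, only the zero object is right orthogonal to all shifts of $X$. Given a triangle $A\xrightarrow{g}B\xrightarrow{h}C\to A[1]$, the map $\T(X[n],g)$ is surjective if and only if $\T(X[n],h)=0$. As $X$ is its own partner, this is equivalent to $\T(h,X[n])=0$, a condition preserved by coproducts. So $\T$ is well generated.

For regular $\lambda<\kappa$, choose a linear form on $k^\lambda$ which vanishes on the vectors of bounded support and sends $(1,1,\dots)$ to $1$. This is a $\lambda$-comean on $X$, so $Y$ is cocompact at $\lambda$ by Lemma~\ref{lem mean}.

$(3)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$: Let $\F$ be a $\kappa$-complete proper filter on a set $I$. Define $a\colon\coprod_{S\in\F}Y^I\to Y^I$ by $a\iota_S=e_{I\setminus S}$. Suppose that $\Delta f=aq$. Then $q$ involves fewer than $\kappa$ sets $S$, and for $i$ in their intersection we get $f=\pi_iaq=0$, which is absurd. By Observation~\ref{obs separation} there is thus a non-zero $m\colon Y^I\to Y$ with $ma=0$, that is, with $\F\subset\F(m)$. The dual of Lemma~\ref{lem Los} yields a $\kappa$-complete ultrafilter $\F(me_{I_1})$, and this contains $\F(m)$.

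Finally, in the situation of (2), Lemma~\ref{lem mean} shows that $X$ is not compact at $\omega$ and that $Y$ is not cocompact at $\kappa$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor small}, a $\kappa$-small end term is compact if $\kappa$ is less than the first measurable cardinal. One cannot replace ``less than'' by ``at most'': Magidor \cite{Magidor} showed that if a strongly compact cardinal is consistent, then it is consistent that the first measurable cardinal is strongly compact.
\end{remark}

\section{Non-degeneracy}

From now on $\T$ is compactly generated, with subcategory of compact objects $\Tc$. Let $H\colon\T\to\Modcat\Tc$ be the restricted Yoneda functor; it is homological and preserves coproducts. We recall from \cite{BelPurity,KrauseSmash} that $X$ is pure-projective if and only if $HX$ is projective, and that in this case $\T(X,-)\cong\Hom(HX,H-)$. An object $Y$ is pure-injective if and only if $Hy\neq0$ for each non-zero morphism $y$ ending in $Y$.

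The goal of this section is the following theorem. It shows in particular that only one half of the definition of non-degeneracy matters for the existence of a partner.

\begin{theorem}\label{thm partner}
The following are equivalent for $X\in\T$.
\begin{enumerate}
\item $X$ has a partner.
\item There is an object $Y$ such that each non-zero morphism $X\to A$ has non-zero composite with some morphism $A\to Y$.
\item $X$ is pure-projective.
\end{enumerate}
Moreover, each partner of $X$ is pure-injective.
\end{theorem}

The substantial implication is $(2)\Rightarrow(3)$. We prove it in the category $\modcat\T$ of finitely presented functors $\T^{\op}\to\mathsf{Ab}$, identifying the objects of $\T$ with the representable functors. We need the following facts, see \cite[Chapter~5]{Neeman} and \cite{KrauseBrown}. The category $\modcat\T$ is abelian and has coproducts. The embedding of $\T$ is homological, and preserves products and coproducts. The objects of $\T$ are projective and injective, and each object of $\modcat\T$ is a quotient as well as a subobject of an object of $\T$.

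\subsection*{Elusive objects}

In $\modcat\T$, intersections need not commute with directed sums of subobjects. We give a name to the defect.

\begin{definition}
An object $K\in\modcat\T$ is \emph{elusive} if it is a subobject of some $B$ which has an ascending chain of subobjects $(N_\alpha)_{\alpha<\theta}$, with $\theta$ a regular cardinal, such that
\[K\subset\sum_{\alpha<\theta}N_\alpha\quad\text{and}\quad K\cap N_\alpha=0\text{ for each }\alpha.\]
\end{definition}

\begin{observation}\label{obs elusive}
Let $(N_\alpha)_{\alpha<\theta}$ be an ascending chain in $B$, and let $V'\subset V\subset\sum N_\alpha$ be such that $V'$ contains each $V\cap N_\alpha$. Then $V/V'$ is elusive, as witnessed by the chain $(N_\alpha+V')/V'$ in $B/V'$. Indeed, $V\cap(N_\alpha+V')=V'$ by the modular law.

In particular, quotients of elusive objects are elusive. Clearly, so are subobjects.
\end{observation}

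The next lemma is the only place where condition (2) is used. The tree and the cardinality count are modeled on \cite[Sections~3 and~4]{Saroch}, where the counting argument is attributed to Hunter.

\begin{lemma}\label{lem tree}
Let $X$ and $Y$ be as in Theorem~\ref{thm partner}\textup{(2)}, and let $w\colon X\to K$ be a morphism to an elusive object. Then there are a set $\Lambda$ and a morphism $p\colon X\to X^{(\Lambda)}$ such that $\Sigma p=\id$ and $w\pi_\eta p=0$ for each $\eta\in\Lambda$.
\end{lemma}

\begin{proof}
Let $B$ and $(N_\alpha)_{\alpha<\theta}$ be as in the definition. We may assume that $B\in\T$, and we regard $w$ as a morphism $X\to B$. Since $B$ is injective, for each $\alpha<\theta$ there is an endomorphism $\rho_\alpha$ of $B$ which is the identity on $N_\alpha$ and zero on $K$. Put $\rho_\theta=\id$.

Choose a strong limit cardinal $\lambda>\theta+|\T(B,Y)|$ of cofinality $\theta$. Then $\lambda^{<\theta}=\lambda$ and $\lambda^\theta=2^\lambda$, see \cite[Chapter~5]{Jech}. Let $\Lambda$ be the set of functions $\theta\to\lambda$. For $\eta,\zeta\in\Lambda$, denote by $\eta\wedge\zeta\leq\theta$ the length of their longest common initial segment. Define
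\[\phi_\eta\colon B\to B^\Lambda\text{ by }\pi_\zeta\phi_\eta=\rho_{\eta\wedge\zeta},\qquad W\colon X^{(\Lambda)}\to B^\Lambda\text{ by }\pi_\zeta W=w\pi_\zeta.\]

We first show that at most $2^\lambda$ morphisms $X^{(\Lambda)}\to Y$ factor through $W$. As $\rho_\alpha w=0$ for $\alpha<\theta$, we have $W\iota_\eta=\phi_\eta w$. So the image of $W$ is contained in
\[D=\sum_{\eta\in\Lambda}\,\sum_{\alpha<\theta}\phi_\eta(N_\alpha).\]
The restriction of $\phi_\eta$ to $N_\alpha$ depends only on $\eta|_\alpha$: Its $\zeta$-coordinate is the inclusion if $\zeta|_\alpha=\eta|_\alpha$, and otherwise $\eta\wedge\zeta$ is determined by $\eta|_\alpha$ and $\zeta$. Hence $D$ is a sum of at most $\lambda$ subquotients of $B$. Since $Y$ is injective, each of them admits at most $\lambda$ morphisms to $Y$. Thus $|\Hom(D,Y)|\leq2^\lambda$, which proves the claim.

Now form a triangle $L\xrightarrow{\ell}X^{(\Lambda)}\xrightarrow{W}B^\Lambda\to L[1]$. Suppose that $\Sigma\ell$ is not a split epimorphism. Then the morphism from $X$ to the cone of $\Sigma\ell$ is non-zero, so by assumption there is a non-zero $u\colon X\to Y$ with $u\Sigma\ell=0$. Hence $u\Sigma=gW$ for some $g$. For each $S\subset\Lambda$ it follows that
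\[u\Sigma e_S=gWe_S=ge_SW\]
factors through $W$. These are $2^{2^\lambda}$ distinct morphisms, a contradiction.

So $\Sigma\ell s=\id$ for some $s$. The morphism $p=\ell s$ satisfies $\Sigma p=\id$ and $w\pi_\eta p=\pi_\eta Wp=0$.
\end{proof}

\subsection*{D\'evissage}

For $A\in\T$, let $A^\circ\subset A$ be the sum, in $\modcat\T$, of the images of all morphisms from compact objects to $A$. By a \emph{torsion class} we mean a class of objects in $\modcat\T$ which is closed under quotients, extensions, and coproducts.

\begin{proposition}\label{prop devissage}
A torsion class $\G$ which contains the elusive objects contains $A/A^\circ$ for each $A\in\T$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $V$ and $N_i$, for $i\in I$, be subobjects of some object. Write $N_S=\sum_{i\in S}N_i$, and let $V_0$ be the sum of the $V\cap N_F$ with $F\subset I$ finite. We claim that $(V\cap N_I)/V_0\in\G$.

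We show by induction on $|S|$ that $((V\cap N_S)+V_0)/V_0\in\G$. For finite $S$ this object is zero. An infinite $S$ is the union of an ascending chain of $\cf|S|$ sets $S_\alpha$ of smaller cardinality. Let $V_1=\sum_\alpha(V\cap N_{S_\alpha})$. Then $(V_1+V_0)/V_0\in\G$ by induction. Moreover, $((V\cap N_S)+V_0)/(V_1+V_0)$ is a quotient of $(V\cap N_S)/V_1$, which is elusive by Observation~\ref{obs elusive}. The claim follows.

\emph{Step 2.} Let $\G'$ consist of those objects all of whose subobjects lie in $\G$. This class contains the elusive objects, and it is closed under subobjects, quotients, and extensions. It is also closed under coproducts: If $V\subset\coprod N_i$ with each $N_i\in\G'$, then $V_0\in\G$ in the above notation, and $V/V_0\in\G$ by Step 1. Replacing $\G$ by $\G'$, we may assume that $\G$ is closed under subobjects.

\emph{Step 3.} Call $A\in\T$ \emph{good} if $A/A^\circ\in\G$, and \emph{very good} if the cone of each morphism from a compact object to $A$ is good. Compact objects are very good, very good objects are good, and coproducts of good objects are good. We claim that if
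\[A\longrightarrow B\xrightarrow{\ g\ }D\xrightarrow{\ h\ }A[1]\]
is a triangle with $A$ very good and $D$ good, then $B$ is good.

Let $c_i\colon C_i\to D$ run through the morphisms from a skeleton of $\Tc$ to $D$. Their images $N_i$ are closed under finite sums, and $\sum N_i=D^\circ$. Put $V=\Imm g=\Ker h$ and $V_0=\sum(V\cap N_i)$. Then $(V\cap D^\circ)/V_0\in\G$ by Step 1, while $V/(V\cap D^\circ)$ is a subobject of $D/D^\circ$. Hence $V/V_0\in\G$.

For each $i$, choose a morphism of triangles as follows.
\[
\begin{tikzcd}
A\ar[r]\ar[d,equal] & B_i\ar[r]\ar[d,"b_i"] & C_i\ar[r,"hc_i"]\ar[d,"c_i"] & A[1]\ar[d,equal]\\
A\ar[r] & B\ar[r,"g"] & D\ar[r,"h"] & A[1]
\end{tikzcd}
\]
The object $B_i$ is a cone of a morphism $C_i[-1]\to A$, so it is good. The image of $b_i$ contains $\Ker g$, and $g$ maps it onto $c_i(\Ker hc_i)=V\cap N_i$. Thus $B'=\sum\Imm b_i$ satisfies $B/B'\cong V/V_0\in\G$. Since $(B'+B^\circ)/B^\circ$ is a quotient of $\coprod B_i/B_i^\circ$, we conclude that $B/B^\circ\in\G$.

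\emph{Step 4.} Very good objects are closed under extensions. Indeed, suppose that $A$ and $D$ are very good in the above triangle, and take $c\colon C\to B$ with $C$ compact. By the octahedral axiom there is a triangle $A\to\mathsf{Cone}(c)\to\mathsf{Cone}(gc)\to A[1]$, to which Step 3 applies.

They are also closed under coproducts: A morphism from a compact object to a coproduct of very good objects factors through a finite subcoproduct, so its cone is a coproduct of good objects.

The objects all of whose shifts are very good thus form a triangulated subcategory which contains $\Tc$ and is closed under coproducts. This subcategory is all of $\T$.
\end{proof}

\subsection*{Partners and purity}

A family of morphisms $r_\eta\colon M\to N$ in $\Modcat\Tc$ is \emph{locally finite} if each element of $M$ is annihilated by all but finitely many $r_\eta$; in this case $\sum r_\eta$ is defined. Let $\J$ be the smallest class of morphisms which contains those factoring through a projective module, and is closed under sums of locally finite families. The last ingredient is Theorem~\ref{thm projective}, which says that $M$ is projective if $\id_M\in\J$.

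\begin{proof}[Proof of Theorem~\ref{thm partner}]
$(1)\Rightarrow(2)$ holds by definition.

$(2)\Rightarrow(3)$: Call a subobject $N\subset X$ in $\modcat\T$ \emph{tame} if $Hr\in\J$ for each $r\in\End(X)$ whose image is contained in $N$. We will show that $X$ itself is tame. Since $H$ preserves coproducts, any composite $X\xrightarrow{p}\coprod A_i\xrightarrow{a}X$ in $\T$ gives a locally finite sum
\begin{equation}\label{eq sum}
H(ap)=\sum_iH(a\iota_i\pi_ip).
\end{equation}

A sum of tame subobjects $N_i$ is tame. To see this, choose $a\colon\coprod A_i\to X$ in $\T$ with $\Imm a\iota_i=N_i$. As $X$ is projective, an endomorphism with image in $\sum N_i$ has the form $ap$, and each term of \eqref{eq sum} lies in $\J$. The image of a morphism $C\to X$ with $C$ compact is tame, since an endomorphism with image in it factors through $C$. Hence $X^\circ$ is tame.

Let $\G$ be the class of all $K\in\modcat\T$ with the following property: If $N\subset N'\subset X$, where $N$ is tame and $N'/N$ is a quotient of $K$, then $N'$ is tame. Clearly $\G$ is closed under quotients and extensions, and by the previous paragraph it is closed under coproducts.

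We claim that $\G$ contains each elusive object $K$. Let $N$ and $N'$ be as above, so that $N'/N$ is elusive, and let $r\in\End(X)$ have image in $N'$. Apply Lemma~\ref{lem tree} to the induced morphism $X\to N'/N$. We get $p\colon X\to X^{(\Lambda)}$ such that $r=(r\Sigma)p$, and such that each $r\pi_\eta p$ has image in $N$. So $Hr\in\J$ by \eqref{eq sum}, as required.

Proposition~\ref{prop devissage} now gives $X/X^\circ\in\G$. Therefore $X$ is tame, and $\id_{HX}\in\J$. By Theorem~\ref{thm projective} the module $HX$ is projective.

$(3)\Rightarrow(1)$: Since $HX$ is projective, the modules $M$ with $\Hom(HX,M)=0$ are closed under submodules, quotients, extensions, and products, hence also under coproducts. Like any hereditary torsion class, this class has the form $\{M\mid\Hom(M,Q)=0\}$ with $Q$ injective: Take the product of the injective envelopes of the torsion-free cyclic modules, as in \cite[Proposition~VI.3.7]{Stenstrom}. By Brown representability, $\Hom(H-,Q)\cong\T(-,Y)$ for some $Y$. For each morphism $g$ in $\T$ we have
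\begin{align*}
\T(X,g)=0&\iff\Hom(HX,\Imm Hg)=0\\
&\iff\Hom(\Imm Hg,Q)=0\iff\T(g,Y)=0.
\end{align*}
For $g$ starting in $X$, and for $g$ ending in $Y$, this says that $Y$ is a partner of $X$.

Finally, let $Y$ be any partner of $X$, and let $y\colon A\to Y$ be non-zero. Then $yx\neq0$ for some $x\colon X\to A$. As $X$ is pure-projective we get $H(yx)\neq0$, so $Hy\neq0$.
\end{proof}

\begin{corollary}\label{cor right almost split}
The following are equivalent for $X\in\T$.
\begin{enumerate}
\item There is an almost split triangle ending in $X$.
\item There is a right almost split morphism ending in $X$.
\item $X$ has a partner, and $\End(X)$ is local.
\item $X$ is compact, and $\End(X)$ is local.
\end{enumerate}
In this case $X$ has a unique indecomposable partner up to isomorphism, namely the object $Y$ in \eqref{AR}.
\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$ is clear, and $(4)\Rightarrow(1)$ is the existence theorem of \cite{BelAR,KrauseAR}.

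$(2)\Rightarrow(3)$: Complete the right almost split morphism to a triangle $E\to X\xrightarrow{f}Y\to E[1]$. The endomorphisms of $X$ without a right inverse are those which factor through $E\to X$. They form a right ideal, so $\End(X)$ is local. If $A'\xrightarrow{h}X\xrightarrow{x}A\to A'[1]$ is a triangle with $x\neq0$, then $h$ is not a split epimorphism. So $fh=0$, and the non-zero morphism $f$ factors through $x$. Thus condition (2) of Theorem~\ref{thm partner} holds.

$(3)\Rightarrow(4)$: By Theorem~\ref{thm partner}, $\id_X$ is a composite $X\xrightarrow{p}\coprod C_i\xrightarrow{a}X$ with each $C_i$ compact. Pick a non-zero $c\colon C\to X$ with $C$ compact, and a finite set $F$ with $e_Fpc=pc$. Then $(\id-ae_Fp)c=0$. Since $\End(X)$ is local, $ae_Fp$ is invertible, and $X$ is a summand of a compact object.

For the last claim, let $Y'$ be an indecomposable partner, and let $f$ be as in \eqref{AR}. There is some $g\colon Y\to Y'$ with $gf\neq0$. As the triangle is almost split, $g$ is a split monomorphism, and hence invertible.
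\end{proof}

In particular, for compactly generated categories the artinian hypothesis in \cite[Corollary~8.4]{OPS} can be omitted. We end with two comments on the scope of Theorem~\ref{thm partner}.

\begin{remark}
The pure-injectivity of a partner does not follow from its $0$-cocompactness. Let $S$ be the product of the Serre duals of all objects in a skeleton of $\Tc$. By \cite[Lemma~2.7; Corollary~3.6]{OPS}, $S$ is $0$-cocompact, and $\T(A,S)=0$ only for $A=0$. Let $Z$ be arbitrary. A sequence which satisfies the hypotheses of \cite[Definition~2.1]{OPS} for $S\oplus Z$ satisfies them for $S$, so its homotopy limit vanishes. Hence $S\oplus Z$ is $0$-cocompact, whereas it is pure-injective only if $Z$ is. This also answers, in the negative, the question following \cite[Remark~3.8]{OPS}.
\end{remark}

\begin{example}
Theorem~\ref{thm partner} does not extend to well generated categories, in any model of set theory. Let $\mathsf A\neq0$ be a Grothendieck category without simple objects in which all short exact sequences split, that is, a continuous spectral category \cite{GO}. Its derived category is well generated \cite{NeemanSheaves}, and is equivalent to $\mathsf A^{\mathbb Z}$. For each morphism $x$ there is some $y$ with $xyx=x$, so every object is its own partner. But each non-zero object is an infinite coproduct of non-zero objects, so $0$ is the only compact object.
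\end{example}

\appendix

\section{A criterion for projectivity}\label{appendix}

In this appendix we consider modules over an essentially small additive category $\mathsf C$. An element of a module $M$ is an element of one of the groups $M(C)$. As above, $\J$ is the smallest class of morphisms which contains those factoring through a projective module and is closed under sums of locally finite families. Note that $\J$ is an ideal, since composing with a fixed morphism on either side preserves locally finite families and their sums.

\begin{theorem}\label{thm projective}
If $\id_M\in\J$, then $M$ is projective.
\end{theorem}

The proof is a filtration argument in the style of Kaplansky. Fix generators $(x_i)_{i\in I}$ of $M$, and let $\pi\colon P=\coprod_{i\in I}P_i\to M$ be the corresponding epimorphism from a coproduct of representable modules. For $S\subset I$, put $P_S=\coprod_{i\in S}P_i$ and $M_S=\pi(P_S)$. The first lemma comes down to the well-known fact that a countably generated locally projective module is projective.

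\begin{lemma}\label{lem countable}
Theorem~\ref{thm projective} holds if $M$ is countably generated.
\end{lemma}

\begin{proof}
Consider the endomorphisms of $M$ which agree, on each finite set of elements, with $\pi s$ for some $s\colon M\to P$. They include those factoring through a projective, and they are closed under locally finite sums. So $\id_M$ is one of them.

We may assume that $I=\omega$. Put $v_0=\id_M$. Given $v_n$, choose $s_n\colon M\to P$ such that $\pi s_n$ fixes $v_n(x_0),\dots,v_n(x_n)$, and put $v_{n+1}=v_n-\pi s_nv_n$. Then $v_{n+1}$ annihilates $x_0,\dots,x_n$. Hence the family $(s_nv_n)$ is locally finite, and
\[\pi\sum_ns_nv_n=\sum_n(v_n-v_{n+1})=\id_M.\qedhere\]
\end{proof}

Let $\phi$ be a function which takes finite subsets of $I$ to finite subsets of $I$. We say that $S\subset I$ is \emph{$\phi$-closed} if $\phi(F)\subset S$ for each finite $F\subset S$.

\begin{lemma}\label{lem closed}
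If $\id_M\in\J$, then there is a function $\phi$ such that for each $\phi$-closed $S$, the identities of $M_S$ and of $M/M_S$ belong to $\J$.
\end{lemma}

\begin{proof}
Say that $\phi$ \emph{controls} $r\in\End(M)$ if for each $\phi$-closed $S$ we have $r(M_S)\subset M_S$, and the induced endomorphisms of $M_S$ and $M/M_S$ belong to $\J$. We show that each $r\in\J\cap\End(M)$ is controlled by some function. The lemma is the case $r=\id_M$.

Suppose first that $r$ factors through a projective, so that $r=\pi s$. Choose $\phi(F)$ such that $s(x_i)\in P_{\phi(F)}$ for each $i\in F$. If $S$ is $\phi$-closed, then $s(M_S)\subset P_S$. So $r$ preserves $M_S$, and the induced endomorphisms factor through the projectives $P_S$ and $P/P_S$.

Now let $r=\sum r_\eta$ be a locally finite sum, where $r_\eta$ is controlled by $\phi_\eta$. Define
\[\phi(F)=\bigcup\{\phi_\eta(F')\mid F'\subset F,\text{ and }r_\eta(x_i)\neq0\text{ for some }i\in F\}.\]
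This set is finite, by local finiteness. Let $S$ be $\phi$-closed, and fix $\eta$. There are two cases.
\begin{itemize}
\item If $r_\eta(x_i)\neq0$ for some $i\in S$, then $\phi_\eta(F')\subset\phi(F'\cup\{i\})\subset S$ for each finite $F'\subset S$. So $S$ is $\phi_\eta$-closed.
\item Otherwise $r_\eta$ vanishes on $M_S$. Then the induced endomorphism of $M/M_S$ factors through $M$, and it lies in $\J$ because $\id_M$ does.
\end{itemize}
In both cases $r_\eta$ preserves $M_S$, and induces members of $\J$ on $M_S$ and on $M/M_S$. The induced families are locally finite, so $\phi$ controls $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm projective}]
We use induction on the number of generators. By Lemma~\ref{lem countable} we may assume that $I$ is an uncountable cardinal $\theta$. Let $\phi$ be as in Lemma~\ref{lem closed}. We construct an ascending chain of $\phi$-closed sets $(S_\alpha)_{\alpha<\theta}$ with $|S_\alpha|\leq|\alpha|+\aleph_0$, and write $M_\alpha=M_{S_\alpha}$.

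Let $S_0$ be a countable $\phi$-closed set, and take unions at limit ordinals. Suppose that $S_\alpha$ is given. The identity of $M/M_\alpha$ lies in $\J$, so Lemma~\ref{lem closed} applies to this module, with the images of the $x_i$ as generators, and gives a function $\phi_\alpha$. Let $S_{\alpha+1}$ be the closure of $S_\alpha\cup\{\alpha\}$ under $\phi$ and $\phi_\alpha$.

The modules $M_0$ and $M_{\alpha+1}/M_\alpha=(M/M_\alpha)_{S_{\alpha+1}}$ have fewer than $\theta$ generators, and their identities lie in $\J$. By induction they are projective. Since $M$ is the union of the continuous chain $(M_\alpha)$, it is isomorphic to their coproduct.
\end{proof}

\end{document}
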